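# A short proof of the structure theorem for double framed quiver moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armenta, Brüstle, Hassoun and Reineke described the moduli spaces of double framed representations of an acyclic quiver as a rank variety and as a vector bundle over a quiver Grassmannian. We prove their theorem from the definitions. The invariants are found from one sum-of-squares identity, applied one vertex at a time, and the stable quotient is given by explicit formulas. We use neither the Le Bruyn–Procesi theorem nor any information about closed orbits. The original assertion about resolution of singularities needs a hypothesis, and we determine exactly when it holds.

## 1. The theorem

We work over $\mathbb C$, and subvarieties carry their reduced structure. A *resolution* is a proper birational morphism from a smooth variety. An *affine paving* is a finite filtration by closed subsets whose successive differences, the *cells*, are affine spaces.

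**The moduli spaces.** Let $\Gamma$ be a finite acyclic quiver with vertices $1,\dots,m$, numbered so that every arrow $j\to i$ has $j<i$. Fix vector spaces $U_i,V_i,W_i$ of dimensions $u_i,d_i,w_i\ge0$, with bases. (In [1], $\Gamma$ and $d$ are called $\tilde Q$ and $\tilde{\mathbf d}$.)

Form a quiver $Q'$ by adding a vertex $\infty$, together with $u_i$ arrows $\infty\to i$ and $w_i$ arrows $i\to\infty$ for each $i$. Put $V_\infty=\mathbb C$, and let $R$ be the space of representations of $Q'$ on the spaces $V_i$. A point of $R$ is a representation $V$ of $\Gamma$ together with linear maps $U_i\to V_i\to W_i$. The base change group of $Q'$ is generated by
$$G=\prod_{i=1}^m \mathrm{GL}(V_i)$$
and the scalars. The scalars act trivially, so we work with $G$.

For a subrepresentation $L$ of a point of $R$, put
$$\Theta(L)=\dim L_\infty\cdot\sum_{i=1}^m d_i-\sum_{i=1}^m\dim L_i .$$
The point is *semistable* if $\Theta(L)\le0$ for all $L$, and *stable* if $\Theta(L)<0$ for all proper nonzero $L$. The moduli spaces are:

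- $\mathcal M=\operatorname{Spec}\mathbb C[R]^G$;
- $\mathcal M'\subset\mathcal M$, the image of the simple representations;
- $\widetilde{\mathcal M}$, the categorical quotient of the semistable locus $R^{ss}$ by $G$, as in [8].

The inclusion $R^{ss}\subset R$ induces $p:\widetilde{\mathcal M}\to\mathcal M$.

**The models.** Let $P$ and $I$ be the projective and injective representations of $\Gamma$ with multiplicity spaces $U_i$ and $W_i$. Their spaces at the vertex $i$ are the sums over paths
$$P_i=\bigoplus_{j\leadsto i}U_j,\qquad I_i=\bigoplus_{i\leadsto j}W_j .$$
Sorting paths by their last arrow gives
$$P_i=U_i\oplus\bigoplus_{\alpha:j\to i}P_j, \tag{A}$$
where the arrows of $P$ act as the inclusions of the summands. The summands of the trivial paths give the usual identifications, natural in a representation $N$ of $\Gamma$:
$$\operatorname{Hom}_\Gamma(P,N)=\bigoplus_i\operatorname{Hom}(U_i,N_i),\qquad \operatorname{Hom}_\Gamma(N,I)=\bigoplus_i\operatorname{Hom}(N_i,W_i). \tag{B}$$
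Thus a point of $R$ is a triple $(V,f,h)$ with morphisms $P\xrightarrow{f}V\xrightarrow{h}I$.

Put $H=\operatorname{Hom}_\Gamma(P,I)$, and write $r(q)=(\operatorname{rank}q_i)_i$ for $q\in H$. Let $\mathrm{Gr}^e(N)$ be the projective variety of subrepresentations of $N$ of codimension vector $e$. Set
$$X=\{q\in H: r(q)\le d\},\qquad X^\circ=\{q\in H:r(q)=d\},$$
$$Y=\mathrm{Gr}^d(P),\qquad Z=\{(K,q)\in Y\times H: K\subset\ker q\}.$$
Then $X$ is closed in $H$, $X^\circ$ is open in $X$, and $Z$ is closed in $Y\times X$. Finally, put
$$n_i=u_i+\sum_{\alpha:j\to i}d_j .$$

**Theorem** (cf. [1, Theorem 5.1]).

1. *The map $(V,f,h)\mapsto hf$ induces an isomorphism $\mathcal M\cong X$.*
2. *This isomorphism identifies $\mathcal M'$ with $X^\circ$.*
3. *Semistable points are stable, and $(V,f,h)\mapsto(\ker f,hf)$ induces an isomorphism $\widetilde{\mathcal M}\cong Z$.*
4. *$\widetilde{\mathcal M}$ is smooth. The morphism $p$ is projective and is an isomorphism over $\mathcal M'$. Its fibre over $q$ is $\mathrm{Gr}^{d-r(q)}(\ker q)$, and $\ker q$ is a projective representation. If $\mathcal M'\neq\emptyset$, then $p$ is a resolution.*
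5. *$\widetilde{\mathcal M}$ is a vector bundle of rank $\sum_i d_iw_i$ over $Y$.*
6. *$\widetilde{\mathcal M}$ is nonempty if and only if $d\le n$. In that case it has an affine paving, and its Betti numbers are given by a product of Gaussian binomial coefficients:*
$$\sum_k \dim H^k(\widetilde{\mathcal M},\mathbb Q)\,t^k=\prod_{i=1}^m\binom{n_i}{d_i}_{t^2}.$$

**A necessary correction.** In [1], $p$ is said to be a resolution without any hypothesis. This is false as stated. If $\Gamma$ is a single vertex and $(u,d,w)=(3,2,1)$, then $\mathcal M=\mathbb C^3$, whereas $\widetilde{\mathcal M}$ is a rank two bundle over $\mathbb P^2$ and has dimension four. Section 5 gives a necessary and sufficient condition, so the original assertion is proved here in every case in which it is true.

## 2. Previous work and what is new

The only proof of the whole theorem that I know is that of Armenta, Brüstle, Hassoun and Reineke [1]. It identifies closed orbits with semisimple representations, classifies the semisimple triples, and shows that $hf$ separates them. That argument gives a bijection $\mathcal M\to X$. That this is an isomorphism comes, through [1, Theorem 3.3], from the Le Bruyn–Procesi theorem that traces of cycles generate quiver invariants [9]. Smoothness and the resolution are taken from the general theory of quiver moduli. Part (6), with the paving stated only for $d=(1,\dots,1)$, is referred to Reineke [12].

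Lusztig [10] described the invariants when the group acts at only some vertices. The simplified proof by Craw and Yamagishi [4] again takes [9] as its input. Armenta, Esquivel Araya and Schmitt [2] review the background of [1] and study equations and real points; I have not had access to their full text.

**What is new** is a short proof of all six parts that removes these dependencies, together with the criterion in Section 5.

| Step | Input in [1] | Here |
|---|---|---|
| Invariant ring | Le Bruyn–Procesi, resting on the invariant theory of matrices | Identity (C) and deletion of vertices |
| Points of $\mathcal M$ | Closed orbits and classification of semisimple triples | Not needed |
| Stable quotient | General moduli theory and a bijection on orbits | The inverse formulas (D) |
| Smoothness, Betti numbers, paving | General moduli theory and [12] | One induction using (A) |

Beyond basic algebraic geometry and topology, we use only averaging over unitary groups and the Schubert cells of an ordinary Grassmannian. Even the classical first fundamental theorem is proved rather than quoted.

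**Credit for the ingredients.** The maps in the theorem, the factorization through $\operatorname{im}q$ and the description of the fibres come from [1]. The inner product in Lemma 1 is Fischer's [6], and (C) is a Casimir identity of the kind familiar from Howe duality [7]. I claim no priority for that lemma or its method; for another use of Laplacians to find generating invariants, see [11]. Deleting a vertex is Bocklandt's reduction $\mathcal R_I$ [3]. We need only a surjection on invariants, so we can drop his dimension hypothesis and delete every vertex. The formulas (D) and the tower of Grassmann bundles adapt [12, Proposition 3.9 and Theorem 4.10]. Cell decompositions of singly framed moduli are constructed in [5].

## 3. Invariants

**Lemma 1.** *Let $\mathrm{GL}_d$ act on pairs consisting of a $d\times u$ matrix $x$ and a $w\times d$ matrix $y$ by $(x,y)\mapsto(gx,yg^{-1})$. Then the entries of $z=yx$ generate the invariant polynomials.*

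*Proof.* Give $\mathbb C[x,y]$ the Hermitian inner product in which monomials are orthogonal and a monomial with exponents $\nu_1,\nu_2,\dots$ has squared norm $\nu_1!\,\nu_2!\cdots$. Multiplication by a variable is then adjoint to differentiation in that variable. Put
$$\Delta_{ba}=\sum_l\frac{\partial^2}{\partial y_{bl}\,\partial x_{la}},\qquad A_{kl}=\sum_a x_{ka}\frac{\partial}{\partial x_{la}},\qquad B_{kl}=\sum_b y_{bk}\frac{\partial}{\partial y_{bl}} .$$
The operator $\Delta_{ba}$ is adjoint to multiplication by $z_{ba}$. It commutes with $\mathrm{GL}_d$, because the factors $g$ and $g^{-1}$ produced by the chain rule cancel. Also $A_{kl}^*=A_{lk}$, and expanding both sides gives
$$\sum_{a,b}z_{ba}\Delta_{ba}=\sum_{k,l}A_{kl}B_{kl}.$$
If $F$ is invariant, differentiating the action of $g=1+tE_{kl}$ at $t=0$ gives $B_{kl}F=A_{lk}F$. Hence
$$\sum_{a,b}\|\Delta_{ba}F\|^2=\sum_{k,l}\langle B_{kl}F,A_{lk}F\rangle=\sum_{k,l}\|A_{lk}F\|^2. \tag{C}$$

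Let $J_e$ be the finite-dimensional space of homogeneous invariants of degree $e$, with $J_{-1}=0$. Suppose that $e>0$ and that $F\in J_e$ is orthogonal to $\sum z_{ba}J_{e-2}$. Then each $\Delta_{ba}F$ lies in $J_{e-2}$ and is orthogonal to it, so it is zero. By (C), $B_{kk}F=A_{kk}F=0$ for all $k$. Euler's formula gives $eF=\sum_k(A_{kk}+B_{kk})F=0$. Thus $J_e=\sum z_{ba}J_{e-2}$, and induction on $e$ finishes the proof. ∎

**Lemma 2.** *Let $T$ be a finite quiver in which every oriented cycle passes through a vertex $\infty$. Let $R_T$ be its representation space on spaces $V_i$ with $V_\infty=\mathbb C$. Then the invariants of $G_T=\prod_{i\ne\infty}\mathrm{GL}(V_i)$ on $R_T$ are generated by the scalars $V_\gamma$ obtained by composing along closed paths $\gamma$ at $\infty$.*

*Proof.* We induct on the number of vertices. If $\infty$ is the only vertex, the loops are the coordinates of $R_T$.

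Otherwise choose $i\neq\infty$; it carries no loop. Write a point of $R_T$ as $(x,y,v)$, where $x$ is the block row of arrows into $i$, $y$ is the block column of arrows out of $i$, and $v$ is the rest. Form $T'$ by deleting $i$ and adding an arrow $j\to k$ for each path $j\to i\to k$. Cycles of $T'$ expand to cycles of $T$, so they pass through $\infty$. The map
$$\varphi:R_T\to R_{T'},\qquad (x,y,v)\mapsto(yx,v)$$
is $G_{T'}$-equivariant.

Let $F$ be $G_T$-invariant. Applying Lemma 1 to its coefficients as a polynomial in $v$, we get $F=F'\circ\varphi$ for some polynomial $F'$. Average $F'$ over the product of the unitary groups in $G_{T'}$. This leaves $F'\circ\varphi$ unchanged. It also makes $F'$ invariant under $G_{T'}$, in which that product is Zariski dense. By induction, $F'$ is a polynomial in the scalars of closed paths at $\infty$ in $T'$. These pull back to such scalars for $T$. ∎

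## 4. Proof of the theorem

**Part (1).** Define $\pi:R\to H$ by $\pi(V,f,h)=hf$. By (B),
$$H=\bigoplus_{\omega:i\leadsto j}\operatorname{Hom}(U_i,W_j),$$
and the $\omega$-component of $hf$ is the composite $U_i\to V_i\xrightarrow{V_\omega}V_j\to W_j$. So the coordinates of $\pi$ are the scalars $V_\gamma$ of the closed paths in $Q'$ that meet $\infty$ only at their ends. Every other $V_\gamma$ is a product of these. Lemma 2 therefore gives $\pi^*\mathbb C[H]=\mathbb C[R]^G$.

Clearly $\pi(R)\subset X$. Conversely, any $q\in X$ factors through $V=\operatorname{im}q\oplus N$, where $N$ is any representation of dimension vector $d-r(q)$. So $\pi(R)=X$, and $\ker\pi^*$ is the ideal of the closed set $X$. Hence $\mathbb C[X]\cong\mathbb C[R]^G$.

**Part (2).** By (B), a $Q'$-subrepresentation of $(V,f,h)$ consists of a $\Gamma$-subrepresentation $N\subset V$ and one of two choices at $\infty$:

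- the space $\mathbb C$, allowed exactly when $N\supset\operatorname{im}f$, and then $\Theta=\dim V/N$;
- the space $0$, allowed exactly when $N\subset\ker h$, and then $\Theta=-\dim N$.

So the triple is simple if and only if $f$ is surjective and $h$ is injective, that is, $r(hf)=d$. Since $\pi(R)=X$, this proves (2).

**Part (3).** The same list shows that semistability and stability are both equivalent to surjectivity of $f$. We therefore have a $G$-invariant morphism
$$\rho:R^{ss}\to Z,\qquad (V,f,h)\mapsto(\ker f,hf).$$
For a tuple $s$ of linear injections $s_i:V_i\to P_i$, let $Z_s\subset Z$ be the open set where $P_i=K_i\oplus s_i(V_i)$ for all $i$. These sets cover $Z$, and $\rho^{-1}(Z_s)$ is the set where all $f_is_i$ are invertible. Since $g\in G$ replaces $f_is_i$ by $g_if_is_i$, the action gives an isomorphism
$$G\times S\cong\rho^{-1}(Z_s),\qquad S=\{(V,f,h): f_is_i=1\text{ for all }i\}.$$

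We now write down the inverse of $\rho:S\to Z_s$. Given $(K,q)$, let $f_i:P_i\to V_i$ be the linear map with kernel $K_i$ and $f_is_i=1$. It depends regularly on $K_i$. Put
$$V_\alpha=f_jP_\alpha s_i\quad(\alpha:i\to j),\qquad h_i=q_is_i. \tag{D}$$
The image of $1-s_if_i$ is $K_i$, which is killed by $f_jP_\alpha$ and by $q_i$. Hence
$$V_\alpha f_i=f_jP_\alpha,\qquad h_if_i=q_i .$$
So $f$ is a morphism of representations. So is $h$, because $hf=q$ and $f$ is surjective. Conversely, composing these two equations with $s_i$ forces (D). Thus $S\cong Z_s$.

Over each $Z_s$, the map $\rho$ is therefore the projection $G\times Z_s\to Z_s$. Every invariant morphism on $R^{ss}$ consequently factors uniquely through $Z$. So $\widetilde{\mathcal M}\cong Z$, and $p$ becomes $(K,q)\mapsto q$.

**Part (5).** By (B), an element $q\in H$ is a tuple of linear maps $P_i\to W_i$, and $q$ kills $K$ exactly when these maps kill the $K_i$. Hence $Z$ is the subbundle
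$$\bigoplus_i\operatorname{Hom}(\mathcal V_i,W_i)\subset Y\times H,$$
where $\mathcal V_i$ is the tautological bundle with fibre $P_i/K_i$.

**Part (6).** Let $Y_i$ be the variety of tuples $(K_1,\dots,K_i)$ of codimensions $d_1,\dots,d_i$ that are compatible with the arrows among the first $i$ vertices. Thus $Y_0$ is a point and $Y_m=Y$.

To extend a point of $Y_{i-1}$, we choose $K_i\supset\bigoplus_{\alpha:j\to i}K_j$. By (A), this is the choice of a subspace of codimension $d_i$ in the fibre of the rank $n_i$ bundle
$$\mathcal E_i=U_i\oplus\bigoplus_{\alpha:j\to i}\mathcal V_j .$$
So $Y_i\to Y_{i-1}$ is the Grassmann bundle of $\mathcal E_i$, with tautological quotient $\mathcal V_i$. It follows that $Y$ and $Z$ are nonempty exactly when $d\le n$, and that they are then smooth and irreducible.

Assume $d\le n$. Suppose that $Y_{i-1}$ has an affine paving with $\mathcal V_1,\dots,\mathcal V_{i-1}$ trivial on each cell $C$. Then $\mathcal E_i$ is trivial on $C$, so the preimage of $C$ is $C\times\mathrm{Gr}^{d_i}(\mathbb C^{n_i})$. The products of the cells $C$ with Schubert cells, ordered lexicographically, pave $Y_i$. The bundle $\mathcal V_i$ is trivial on each product, because the subspaces in a Schubert cell have a common coordinate complement.

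By induction, $Y$ has a paving with all $\mathcal V_i$ trivial on each cell, and
$$\sum_{C}t^{2\dim C}=\prod_i\binom{n_i}{d_i}_{t^2}.$$
Since $Y$ is compact and the cells have even real dimension, this is its Poincaré polynomial. By (5), $Z$ is homotopy equivalent to $Y$ and is a trivial vector bundle over each cell. This proves (6).

**Part (4).** We have just shown that $Z$ is smooth. The map $p$ is projective because $Z$ is closed in $Y\times X$. By definition,
$$p^{-1}(q)=\{K\in Y:K\subset\ker q\}=\mathrm{Gr}^{d-r(q)}(\ker q).$$
Put $N=\ker q$. By (A), the arrows embed $\bigoplus_{\alpha:j\to i}N_j$ in $N_i$. Choosing complements $U_i'$ shows that $N$ satisfies the recursion (A), so $N$ is the projective representation with multiplicity spaces $U'_i$.

On $X^\circ$ the ranks are constant, so $q\mapsto(\ker q,q)$ is a morphism. By dimension, it is inverse to $p$ over $X^\circ$. The variety $X=\pi(R)$ is irreducible. If $X^\circ\ne\emptyset$, then $Z$ is irreducible too, and so $p$ is birational. ∎

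## 5. Exactly when $p$ is a resolution

Since $X$ is irreducible, the ranks $r_i(q)$ attain their maxima $\bar r_i$ simultaneously on a dense open subset of $X$.

**Proposition.** *The morphism $p$ is a resolution if and only if $d\le n$ and $d_i\in\{\bar r_i,n_i\}$ for every $i$. In all cases, $\mathcal M$ is resolved by the space $\widetilde{\mathcal M}$ formed with $\bar r$ in place of $d$.*

*Proof.* If $d\not\le n$, then $\widetilde{\mathcal M}$ is empty and $\mathcal M$ is not. Suppose that $d\le n$, take $q\in X$, and write $r=r(q)$. By (A), the multiplicity spaces of $\ker q$ have dimensions
$$u_i'=u_i-r_i+\sum_{\alpha:j\to i}r_j .$$
Apply the tower from the proof of (6) to $p^{-1}(q)=\mathrm{Gr}^{d-r}(\ker q)$. Its $i$-th step chooses a subspace of codimension $d_i-r_i$ in a space of dimension
$$u_i'+\sum_{\alpha:j\to i}(d_j-r_j)=n_i-r_i .$$
So every fibre is nonempty, smooth and irreducible, of dimension
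$$\sum_i(d_i-r_i)(n_i-d_i).$$
A surjective morphism of irreducible complex varieties is birational exactly when its general fibre is one point. Here this means that $(d_i-\bar r_i)(n_i-d_i)=0$ for all $i$.

Finally, replacing $d$ by $\bar r$ leaves $X$ unchanged and makes $X^\circ$ nonempty. The last assertion therefore follows from parts (1), (2) and (4). ∎

In the neural network setting of [1], all $d_i$ equal $1$, every source of $\Gamma$ has $u_i>0$, and every sink has $w_i>0$. Setting all matrix entries equal to $1$ then makes $f$ surjective and $h$ injective. So $\mathcal M'\neq\emptyset$, and $p$ is always a resolution in that setting.
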